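\documentclass{elsarticle}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\koynnos}{k\"oynn\"os}

\begin{document}
\begin{frontmatter}

\title{Strong universality of preimages in the Game of Life}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Salo and T\"orm\"a proved that Conway's Game of Life is semiweakly universal as a block map: any tiling problem can be encoded in the search for a preimage, with many preimages for each tiling. They asked whether it is strongly universal, that is, whether the correspondence can be made one-to-one. We prove that it is. As corollaries, every two-dimensional shift of finite type is conjugate to the preimage set of a periodic configuration, and it is undecidable whether a given periodic preimage is the only preimage. We also show that counting the preimages of a rectangular pattern is \#P-complete under parsimonious reductions. All gadgets are verified by hand. The only computer-assisted ingredient is the published fact that a certain $6\times 3$-periodic configuration has no preimage other than itself.
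\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:Intro}

Conway's Game of Life \cite{Ga70} acts on configurations $x\in\{0,1\}^{\Z^2}$, whose cells are \emph{live} ($1$) or \emph{dead} ($0$). Write $S(\vec v)$ for the number of live cells of $x$ in the $3\times 3$ square centered at $\vec v$. The next configuration $g(x)$ is given by
\begin{equation}
\label{eq:GoL}
g(x)_{\vec v}=1 \iff S(\vec v)=3, \text{ or } S(\vec v)=4 \text{ and } x_{\vec v}=1 .
\end{equation}

This paper concerns the sets $g^{-1}(y)$. If $y$ is periodic, then $g^{-1}(y)$ is a shift of finite type (SFT) under the translations that preserve $y$, and one would like to know which SFTs arise in this way.

Much of what is known about preimages in the Game of Life is due to Salo and T\"orm\"a. They showed that the existence of a preimage for a finite-support configuration is in NP \cite{SaTo22}, and they found periodic configurations whose only preimage is the configuration itself \cite{SaTo22b}. Gan, Li and Zhu \cite{GaLiZh26} recently built on the latter work to show that translations do not act transitively on the limit set of $g$.

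The closest earlier work is \cite{SaTo25}. There Salo and T\"orm\"a define weak, semiweak and strong universality of block maps, and prove that $g$ is semiweakly universal. In particular, every SFT is a factor of $g^{-1}(y)$ for some periodic $y$, and the factor map has a section. This map is far from injective, as the construction controls a preimage only along a network of wires. Thus it does not determine the number of preimages, their entropy, or whether all of them are periodic. Question~2 of \cite{SaTo25} asks whether $g$ is strongly universal, which means that the factor map can be made a conjugacy.

We answer this question positively (Theorem~\ref{thm:Main}). To do so, we must control every cell of every preimage. Our configurations therefore have a live background, whose intended preimage consists of horizontal stripes of period $3$. A wire is a single column of the stripes, which carries a bit by being shifted or not. A gadget is a handful of dead cells in the image. For example, the six dead cells in the middle pattern below make a binary choice, and two preimages are shown on either side:
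\[
\begin{array}{c}
\mathtt{0001010000}\\ \mathtt{1110101111}\\ \mathtt{0000000000}\\ \mathtt{0000011000}\\ \mathtt{1111100111}
\end{array}
\overset{g}{\longrightarrow}
\begin{array}{c}
\mathtt{11111111}\\ \mathtt{10000001}\\ \mathtt{11111111}
\end{array}
\overset{g}{\longleftarrow}
\begin{array}{c}
\mathtt{0001100000}\\ \mathtt{1110011111}\\ \mathtt{0000000000}\\ \mathtt{0000011000}\\ \mathtt{1111100111}
\end{array}
\]

The proof has two parts. In Sections~\ref{sec:Wires}--\ref{sec:Composite} we show that a preimage which has the intended form in two consecutive rows keeps that form to the north, and that it can be made to evaluate a circuit without any spurious choices. In Section~\ref{sec:Charging} we force the intended form to appear. We start from a large patch of one of the configurations of \cite{SaTo22b}, which determines the preimage away from the border of the patch. The main work is to join this patch to the stripes so that no freedom remains at the border.

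It follows that the preimage sets of periodic configurations are, up to conjugacy, exactly the two-dimensional SFTs (Theorem~\ref{thm:Fibers}). They can have any finite cardinality, and we determine their possible entropies (Theorem~\ref{thm:Sizes}). Given a periodic configuration together with a periodic preimage, it is undecidable whether there is another preimage, and whether there is an aperiodic one (Theorem~\ref{thm:Unique}). The last problem is mentioned in \cite{SaTo25} as one that semiweak universality does not settle. With one more gadget, we show that counting the preimages of a rectangular pattern is \#P-complete under parsimonious reductions (Theorem~\ref{thm:Counting}). This strengthens the coNP-completeness of orphans proved in \cite{SaTo25}.

\medskip

The gadgets of \cite{SaTo25} were found and verified by SAT solvers. We borrow from that paper the notion of simulation and the observation that period-$3$ stripes propagate (Lemma~\ref{lem:Stripes}), but we use none of its gadgets or theorems. The only computer-assisted statement we rely on is Theorem~\ref{thm:Koynnos}, which is quoted from \cite{SaTo22b}.

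\section{Definitions}

All intervals are sets of integers. The cell $(i,j)$ lies in column $i$ and row $j$, and the coordinates increase to the east and to the north. The \emph{neighbors} of a cell are the eight cells around it. When a configuration $x$ is under discussion, the \emph{image} of a cell is its value in $g(x)$. We constantly use the following consequence of \eqref{eq:GoL}: a cell with image $1$ has at most three live neighbors, and exactly three if it is dead. Note also that $g$ commutes with the reflections of the grid.

A \emph{pattern} is a map from a set $E\subset\Z^2$ to a finite alphabet. A \emph{preimage} of a binary pattern with domain $E$ is a pattern with domain $E+[-1,1]^2$ that \eqref{eq:GoL} takes to it. A column is regarded as a sequence $u\in\{0,1\}^\Z$, and its \emph{column sums} are
\[ \hat u_j=u_{j-1}+u_j+u_{j+1}. \]
They satisfy $\hat u_{j+1}-\hat u_j=u_{j+2}-u_{j-1}$, so consecutive sums differ by at most one. A column has \emph{phase} $\rho$ on an interval of rows if its live cells there are exactly those with $j\equiv\rho \pmod 3$.

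An \emph{SFT} is the set of configurations in $A^{\Z^2}$ that avoid all translates of finitely many finite patterns. A \emph{block map} is a continuous map that commutes with translations, and a \emph{conjugacy} is a bijective block map. A \emph{Wang tile} is a tuple $\theta=(\theta_{\mathrm E},\theta_{\mathrm N},\theta_{\mathrm W},\theta_{\mathrm S})$ of edge colors. In a \emph{tiling}, adjacent tiles have the same color on their common edge.

If $X$ is invariant under the translations in $m\Z\times n\Z$, then $(X,m\Z\times n\Z)$ denotes $X$ viewed as a set of configurations over the alphabet of $m\times n$ blocks. A \emph{substitution} $\tau:D\to B^{m\times n}$ is applied to a configuration by replacing each symbol $d$ by the \emph{macrotile} $\tau(d)$. The next definition is from \cite{SaTo25}.\footnote{In \cite{SaTo25}, $h$ is written as a partial map on $X$. We have restricted it to its domain, on which bijectivity is to be understood.}

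\begin{definition}
Let $\psi:X\to B^{\Z^2}$ and $\phi:Y\to D^{\Z^2}$ be block maps on SFTs. A \emph{weak simulation} of $\phi$ by $\psi$ consists of an injective substitution $\tau:D\to B^{m\times n}$ and a surjective block map
\[ h:\bigl(\psi^{-1}(\tau(D^{\Z^2})),\,m\Z\times n\Z\bigr)\to Y \]
such that $\tau(\phi(h(x)))=\psi(x)$ for all $x$ in the domain of $h$. The simulation is \emph{semiweak} if $h$ has a right inverse that is a block map, and \emph{strong} if $h$ is a conjugacy. The map $\psi$ is \emph{weakly}, \emph{semiweakly} or \emph{strongly universal} if it simulates every such $\phi$ in the corresponding sense.
\end{definition}

Let $\kappa$ be the configuration obtained by repeating the block
\[ \begin{matrix} 0&0&0&0&1&0\\ 0&1&0&1&1&1\\ 1&1&1&0&0&0 \end{matrix} \]
horizontally and vertically, with the bottom row of the block on row $0$. Up to a symmetry of the grid, this is the configuration called \emph{\koynnos} in \cite{SaTo22b}.

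\begin{theorem}[Salo and T\"orm\"a \cite{SaTo22b}]
\label{thm:Koynnos}
We have $g^{-1}(\kappa)=\{\kappa\}$.
\end{theorem}

By compactness, if prescribing $g(x)$ on some set of cells forces the value of $x$ at a given cell, then a finite subset already forces it. As $\kappa$ is periodic, we can therefore fix a number $r$ such that $x_{\vec v}=\kappa_{\vec v}$ whenever $g(x)$ agrees with $\kappa$ on $\vec v+[-r,r]^2$.

\section{Wires}
\label{sec:Wires}

We begin with the propagation rule behind the wires of \cite{SaTo25}.

\begin{lemma}
\label{lem:Stripes}
Let $i'\ge i+3$. Suppose that $x$ is live on $[i,i']\times\{j\}$ and $g(x)$ is live on $[i+1,i'-1]\times[j+1,j+2]$. Then $x$ is dead on $[i,i']\times[j+1,j+2]$ and live on $[i,i']\times\{j+3\}$. The same holds with north and south exchanged.
\end{lemma}

\begin{proof}
For $i<k<i'$, the cell $(k,j+1)$ has three live neighbors in row $j$, so its other neighbors are dead. There are at least two such $k$, which gives the first claim. The three live neighbors of $(k,j+2)$ must then lie in row $j+3$.
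\end{proof}

We use such stripes as a fixed background, and store information in single columns. By a \emph{word} we mean an element $b\in\{0,1\}^\Z$ or a finite part of one. Rows $3t$ and $3t+1$ form \emph{band} $t$, and $x$ \emph{carries} $b$ in this band if
\[ x_{(i,3t)}=1-b_i \quad\text{and}\quad x_{(i,3t+1)}=b_i \qquad (i\in\Z). \]
The \emph{band configuration} of a sequence of words $(b^t)_t$ carries $b^t$ in band $t$ and is dead on the rows $3t+2$. For two words, put
\[ \Delta(b,b')=\{\,i\in\Z \mid b_{i-1}+b_i+b_{i+1}\neq b'_{i-1}+b'_i+b'_{i+1}\,\}. \]
In a band configuration, $S=3$ on every band. At the dead cell $(i,3t+2)$ we have
\begin{equation}
\label{eq:Gap}
S(i,3t+2)=3-(d_{i-1}+d_i+d_{i+1}), \qquad\text{where } d=b^{t+1}-b^t .
\end{equation}
Hence the image is dead exactly at the cells $(i,3t+2)$ with $i\in\Delta(b^t,b^{t+1})$.

We need a converse. Given a word $b$ and a set $Z\subset\Z$, a \emph{spine} is a position $p$ such that $b$ vanishes on $[p-1,p+2]$ and $p,p+1\notin Z$. The pair $(b,Z)$ is \emph{safe} if it has a spine and, whenever $b_{i-1}b_ib_{i+1}=111$, there is a spine $p$ such that no element of $Z$ lies strictly between $p$ and $i$.

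\begin{lemma}
\label{lem:Step}
Suppose that $x$ carries $b$ in band $0$ and that $g(x)$ is live on rows $1$, $3$ and $4$. Let $Z=\{i\mid g(x)_{(i,2)}=0\}$, and suppose that $(b,Z)$ is safe. Then row $2$ of $x$ is dead, and $x$ carries in band $1$ a word $b'$ with $\Delta(b,b')=Z$.
\end{lemma}

\begin{proof}
Put $n_k=x_{(k,3)}+x_{(k,4)}$ and $d_k=x_{(k,4)}-b_k$. If $p$ is a spine, then by Lemma~\ref{lem:Stripes} row $2$ is dead and row $3$ is live on $[p-1,p+2]$. The cells $(p,4)$ and $(p+1,4)$ have three live neighbors in row $3$, so row $4$ is dead on $[p-1,p+2]$. Thus $n_k=1$ and $d_k=0$ on this interval.

Next we observe:
\begin{quote}
$(*)$ If row $2$ is dead on $[k-1,k+1]$ and $n_{k-1}=n_k=1$, then $n_{k+1}=1$.
\end{quote}
Indeed, $S(k,3)=2+n_{k+1}$ is at least $3$. If $n_{k+1}=2$, then $S\ge4$ at both $(k,3)$ and $(k,4)$, which is impossible because one of these cells is dead and has image $1$. The mirror image of $(*)$ holds as well.

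Suppose that some cell $(i,2)$ is live. Then $S\ge4$ at its three neighbors in row $1$, so they are live, and $b_{i-1}b_ib_{i+1}=111$. Take a spine $p$ as in the definition of safety. By symmetry we may assume $p<i$, and then that $(i,2)$ is the first live cell of row $2$ to the east of $p$. Now row $2$ is dead on $[p-1,i-1]$ and $Z\cap[p,i-1]=\emptyset$. By $(*)$ we have $n_k=1$ on $[p-1,i-1]$. The count \eqref{eq:Gap} then gives $d_{k-1}+d_k+d_{k+1}=0$ for $p\le k\le i-2$, so $d_{i-2}=0$. This means that one of $(i-2,1)$ and $(i-2,3)$ is live. Together with $(i-1,1)$, $(i,1)$ and $(i,2)$, it makes four live neighbors of $(i-1,2)$, contradicting $i-1\notin Z$.

So row $2$ is dead. Applying $(*)$ in both directions from a spine gives $n_k=1$ for all $k$. Thus band $1$ carries a word $b'$, and $\Delta(b,b')=Z$ by \eqref{eq:Gap}.
\end{proof}

\section{The basic gadgets}
\label{sec:Basic}

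By Lemma~\ref{lem:Step}, we can compute by prescribing the sets $\Delta(b^t,b^{t+1})$. A \emph{gadget} consists of an interval, its \emph{window}, and a set of positions. We use the translates of the following gadgets.
\begin{center}
\begin{tabular}{lll}
gadget & window & set\\ \hline
flip & $\{1\}$ & $\{0,1,2\}$\\
exchange & $[1,2]$ & $\{0,3\}$\\
double flip of length $\ell\in\{4,5,7\}$ & $[1,\ell]$ & $\{0,1,2\}\cup\{\ell-1,\ell,\ell+1\}$
\end{tabular}
\end{center}
The \emph{extent} of a gadget is its window widened by one position on each side. A \emph{step} is a collection of gadgets with disjoint extents, and we identify it with the union $Z$ of their sets. The empty step is called \emph{idle}. A word $b'$ is a \emph{successor} of $b$ if $\Delta(b,b')=Z$.

A step is \emph{spaced} for $b$ if $0000$ occurs in $b$ outside the extents, and does so on both sides of each extent before any other extent is reached. Each such occurrence gives a spine, so if in addition $b$ avoids $111$, then $(b,Z)$ is safe.

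Let $b'$ be a successor of $b$ under a spaced step, and put $d=b'-b$. On an occurrence of $0000$ outside the extents, $b'$ vanishes too. The equations $d_{i-1}+d_i+d_{i+1}=0$ for $i\notin Z$ then show that $d$ vanishes outside the windows. Hence the gadgets act independently, each on the content of its own window.

\begin{lemma}
\label{lem:Specs}
In a spaced step, a flip negates the bit in its window. An exchange takes $01$ to $10$ and $10$ to $01$, and admits no successor for $00$ or $11$. For the double flips, the following table lists all successors of the given contents.
\begin{center}
\upshape
\begin{tabular}{cll}
$\ell$ & content & successors\\ \hline
$4$ & $1a01$ & $0a'00$ for each $a'\le a$\\
$4$ & $00a1$ & $10a0$, and also $1100$ if $a=1$\\
$7$ & $00a00a'1$ & $10a00a'0$, and also $1100100$ if $a=a'=1$\\
$5$ & $0a0a'1$ with $a+a'\le1$ & $1a0a'0$, and also $10100$ and $11000$ if $a'=1$
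\end{tabular}
\end{center}
The mirror images of these statements also hold.
\end{lemma}

\begin{proof}
For the flip the condition on $d$ is $d_1\ne0$, and for the exchange it is $d_1=-d_2\neq0$. For a double flip it says that the six numbers
\[ d_1,\quad d_1+d_2,\quad d_1+d_2+d_3,\quad d_{\ell-2}+d_{\ell-1}+d_\ell,\quad d_{\ell-1}+d_\ell,\quad d_\ell \]
are nonzero, and that $d_{i-1}+d_i+d_{i+1}=0$ for $3\le i\le\ell-2$.

In the first line of the table we have $d_1=d_4=-1$, and the condition becomes $d_2,d_3\le0$. In the other lines $d_1=1$ and $d_\ell=-1$, and the six numbers are nonzero if and only if
\[ d_2\ge0,\qquad d_2+d_3\neq-1,\qquad d_{\ell-2}+d_{\ell-1}\ne1,\qquad d_{\ell-1}\le0 . \]
For $\ell=4$ this means $(d_2,d_3)\in\{(0,0),(1,-1)\}$. For $\ell=7$ the equations give $d_5=d_2$, $d_6=d_3$ and $d_4=-d_2-d_3$, so we have the same two possibilities, with $d_4=0$. For $\ell=5$ the conditions reduce to $d_2+d_3+d_4=0$ and $d_2\ge0\ge d_4$. This gives the table. Finally, each gadget is its own mirror image.
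\end{proof}

\section{Composite gadgets and circuits}
\label{sec:Composite}

A \emph{run} of a sequence of steps is a sequence of words, each a successor of the previous one under the corresponding step. It may stop early, and it is \emph{complete} if it goes through all the steps. A \emph{program} is a finite sequence of steps with at most one gadget each. Its steps are spaced for every word with finitely many $1$s.

We store bits in finitely many positions at mutual distance at least $10$, called \emph{registers}, and keep all other positions at $0$. Fix $k$ input registers and $l$ output registers. A program \emph{implements} a relation $R\subset\{0,1\}^k\times\{0,1\}^l$ if the following hold for each content $u$ of the input registers:
\begin{itemize}
\item no word of any run from $u$, complete or not, contains $111$;
\item for each $v$ with $(u,v)\in R$, exactly one complete run ends in the word that has $v$ in the output registers, and there are no other complete runs.
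\end{itemize}

\begin{lemma}
\label{lem:Programs}
For every $R\subset\{0,1\}^k\times\{0,1\}^l$ there is a number $K$ with the following property. If the input and output registers lie in an interval $I$ of length at least $K$, then $R$ is implemented by a program whose windows lie within distance $2$ of $I$ and whose runs have at most $K$ ones in each word. If $R$ is given by a Boolean circuit, then $K$ is polynomial in its size, and the program can be computed in time polynomial in this size and $|I|$.
\end{lemma}

\begin{proof}
A \emph{zero test} acts on two positions holding $a0$. It flips the second one, exchanges them, and flips the first one. If $a=0$, the run is $00,01,10,00$, and if $a=1$, it stops at $11$. A \emph{push} of length $\ell$ acts on a window that begins and ends with $0$. It flips the last position, applies a double flip, and flips the first position. Lemma~\ref{lem:Specs} now gives four operations.
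\begin{itemize}
\item \emph{Move.} Apply a push to $00a0$ and test position $3$ for zero. The only complete run ends in $0a00$. The mirror image moves a bit to the east.
\item \emph{Compare.} Apply a push to $00a00a'0$ and test positions $3$ and $6$. If $a\neq a'$, no run is complete. Otherwise the only complete run ends in $0a00a00$.
\item \emph{Add.} Apply a push to $0a0a'0$, where $a+a'\le1$, and test position $4$ and then position $3$. The only complete run ends in $0c000$ with $c=a+a'$.
\item \emph{Drop.} Flip both ends of $0a00$ and apply a double flip. For each $a'\le a$ there is one complete run, which ends in $0a'00$.
\end{itemize}

None of these operations creates $111$ if the positions next to its window hold $0$. For pushes and drops this is visible in the table. A zero test at position $i$ is only applied when the window contains no $11$ and $b_ib_{i+1}b_{i+2}\ne101$, and then it does not create $111$ either.

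By moving, we can thus rearrange the stored bits freely, as long as we keep their order and keep them at mutual distance at least $3$. This suffices for comparing two consecutive bits, with the others moved out of the way. If two consecutive bits satisfy $a+a'\le1$, one more move brings them to distance $2$, as needed for adding. That move could create $111$ only through a $1$ followed by the successor $1100$, which requires $a=a'=1$. From now on we leave the moves implicit, and regard the registers as an ordered list.

We \emph{guess} a new bit anywhere in the list by flipping a $0$ and dropping it. We \emph{erase} a bit by dropping it and testing for zero. We \emph{copy} a bit by guessing a new one beside it and comparing the two. To test $a\le a'$ for consecutive bits, we copy $a'$ between them, drop the copy, compare it with $a$, and erase it. Negating $a'$ before and after gives a test for $a+a'\le1$, which we perform before every addition. Each of these procedures has exactly one complete run for each permitted outcome.

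Next we insert the product of two consecutive bits $a,a'$ between them. Guess two bits $e,e'$ between them and test $e+e'\le1$. Guess a bit $z$ between $e$ and $e'$ and copy it twice, to obtain the list $(a,e,z,z,z,e',a')$. Two additions give $(a,e+z,z,z+e',a')$. Compare the first two entries and the last two entries, and erase the second and the fourth. The complete runs correspond to the binary solutions of
\[ e+e'\le1,\qquad e+z=a,\qquad z+e'=a' . \]
There is exactly one solution, and it has $z=aa'$.

We can therefore insert the NAND of two consecutive bits between them. Crossings now follow by the standard construction \cite{Mc81}. Writing $\uparrow$ for NAND and $c=a\uparrow a'$, we insert $a\oplus a'=(a\uparrow c)\uparrow(c\uparrow a')$ and erase the intermediate results. Three such insertions turn $(a,a')$ into $(a,a',a\oplus a',a,a')$, and erasing leaves $(a',a)$.

To implement $R$, guess the output, evaluate a circuit for $R$ gate by gate, test its value, and erase everything except the output. The length of the list and the number of operations other than moves are polynomial in the size of the circuit, and do not depend on $I$. The remaining claims follow.
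\end{proof}

\section{Charging the wires}
\label{sec:Charging}

Lemma~\ref{lem:Step} needs one band to start from. In this section we construct a pattern that forces such a band in each of its preimages, and that adds no freedom of its own.

\subsection{Ladders and anchors}

A \emph{ladder} of phase $\rho\in\{0,1\}$ is a pattern on three adjacent columns. For each $t\in\Z$ it has a \emph{rung} of three live cells in row $3t+\rho$, which belongs to band $t$. Some rungs have a \emph{stem}, which is a live cell directly north of the middle of the rung. All other cells are dead.

Suppose that the columns on both sides of a ladder have constant phase, as the outer columns of other ladders do. Then $S=4$ on the $3\times3$ squares centered at the stems, and $S=3$ elsewhere on the ladder. So each rung, together with the two rows above it, is mapped as follows:
\begin{equation}
\label{eq:Ladder}
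\begin{matrix}0&0&0\\0&1&0\\1&1&1\end{matrix}
\;\mapsto\;
\begin{matrix}0&0&0\\0&1&0\\1&1&1\end{matrix}
\qquad\qquad
\begin{matrix}0&0&0\\0&0&0\\1&1&1\end{matrix}
\;\mapsto\;
\begin{matrix}1&1&1\\1&1&1\\1&1&1\end{matrix}
\end{equation}
The configuration $\kappa$ consists of ladders of alternating phases, with stems on all rungs.

The \emph{anchor} $\alpha$ with parameters $q$ and $N$ consists of ladders $\Lambda_1,\ldots,\Lambda_{2q+1}$, where $\Lambda_\nu$ occupies the columns $[3\nu-2,3\nu]$.
\begin{itemize}
\item The \emph{tall} ladders $\Lambda_1,\ldots,\Lambda_{2q-1}$ have phases $1,0,1,\ldots,0,1$. Their rungs have stems exactly in the bands $t$ with $|t|\le3N$.
\item The \emph{short} ladders $\Lambda_{2q}$ and $\Lambda_{2q+1}$ both have phase $0$. Their rungs have stems exactly in the bands $t$ with $|t|\le N$.
\end{itemize}
Let $\alpha^*$ be the pattern on $[1,6q+3]\times\Z$ obtained from $\alpha$ by \eqref{eq:Ladder}.

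The reason for the two heights is that some part of the anchor is easy to control in every row. Well inside the range of the tall stems, Theorem~\ref{thm:Koynnos} applies to the middle ladder $\Lambda_q$. Outside the range of the short stems, Lemma~\ref{lem:Stripes} applies to the short ladders. The next two subsections pass this control from one ladder to the next.

\subsection{Propagating sideways}

\begin{lemma}
\label{lem:Column}
Let $u$ be a column. Suppose that the residues modulo $3$ are divided into two nonempty classes, so that $\hat u_j\le1$ for $j$ in the first class and $\hat u_j\ge1$ for $j$ in the second. Then $u$ has a constant phase sufficiently far south, and a constant phase sufficiently far north. If the two phases are equal, then $u$ has this phase everywhere.
\end{lemma}

\begin{proof}
For $\rho\in\{0,1,2\}$ and $n\in\N$, let $\Sigma_\rho=\sum_{|t|\le n}(\hat u_{3t+\rho}-1)$. In each sum the terms are all nonnegative or all nonpositive, and both kinds of sum occur. For $\rho\in\{0,1\}$ we have
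\[ \Sigma_{\rho+1}-\Sigma_\rho=u_{3n+\rho+2}-u_{-3n+\rho-1}. \]
Hence $|\Sigma_\rho|\le2$ for all $\rho$ and $n$. So $\hat u_j=1$ for all but finitely many $j$, which gives the first claim. If the two phases are equal, then the three sums are equal for large $n$. They must then vanish, and so must all their terms.
\end{proof}

\begin{lemma}
\label{lem:Sideways}
Let $\Lambda'$ and $\Lambda$ be adjacent ladders with stems on all rungs. If $g(x)$ agrees with both of them and $x$ agrees with $\Lambda'$, then $x$ agrees with $\Lambda$.
\end{lemma}

\begin{proof}
By symmetry, let $\Lambda'$ be on the west side, and renumber the rows so that the rungs of $\Lambda$ lie in the rows divisible by $3$. Let $B',C',A,B,C,E$ be six consecutive columns of $x$, where $A,B,C$ are at the position of $\Lambda$. We know that $\hat B'_j=2$ and $\hat C'_j=1$ for all $j$. The cells of $A$ and $C$ have image $1$ exactly when $j\equiv0$, and those of $B$ exactly when $j\equiv0,1$. All congruences are modulo $3$.

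\emph{Column $A$.} On $C'$ we have $S=3+\hat A_j$, and each cell of $C'$ equals its image. Thus $\hat A_j\le1$ where $C'$ is live and $\hat A_j\ge1$ where it is dead, so Lemma~\ref{lem:Column} applies to $A$. Suppose that $A$ has phase $\rho\not\equiv0$ at one of its ends, and consider rows far out at that end. On $A$ we have $S=2+\hat B_j$. For $j\equiv0$ the cell $A_j$ is dead with image $1$, so $\hat B_j=1$. For $j\equiv\rho$ it is live with image $0$, so $\hat B_j\in\{0,3\}$. As one of $\hat B_{j\pm1}$ is $1$, we get $\hat B_j=0$ for $j\equiv\rho$. Then $B$ is dead in all these rows, which contradicts $\hat B_j=1$ for $j\equiv0$. So $A$ has phase $0$ at both ends, and hence everywhere.

\emph{Column $B$.} The images on $A$ now give
\[ \hat B_j\in\{1,2\}\quad(j\equiv0), \qquad\qquad \hat B_j\ne1\quad(j\not\equiv0). \]
By the second condition, each of the words $w_t=B_{3t}B_{3t+1}B_{3t+2}B_{3t+3}$ is one of $1101$, $1011$, ${*}111$, ${*}110$ and $0000$, where $*$ is any bit. We exclude all forms but the first, in turn. It suffices to do so for $w_0$. On $B$ we have $S=1+\hat B_j+\hat C_j$.
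\begin{itemize}
\item Let $w_0=1011$. The dead cell $B_1$ has image $1$, so $\hat C_1=0$. The live cell $B_2$ has image $0$, so $\hat C_2\ge2$. This is impossible for consecutive column sums.
\item Let $w_0={*}111$. From $\hat B_3\le2$ we get $B_4=0$, so $w_1=1011$, which is excluded.
\item Let $w_0={*}110$. The live cell $B_2$ has image $0$, so $\hat C_2\ge2$, and thus $\hat C_3\ge1$. The dead cell $B_3$ has image $1$, so $\hat B_3=\hat C_3=1$. The first equality gives $B_4=0$. Since $C_4-C_1=\hat C_3-\hat C_2<0$, we have $C_1=1$ and $C_4=0$.

Now $w_1$ begins with $00$, so $w_1=0000$. The dead cell $B_4$ has image $1$, so $\hat C_4=2$ and $C_5=1$. From $\hat B_6\ge1$ we get $B_7=1$, so $w_2=0110$. The previous paragraph, applied to $w_2$, gives $C_7=1$. But then $S\ge4$ at the dead cell $B_6$, whose image is $1$.
\item Let $w_0=0000$. From $\hat B_3\ge1$ we get $B_4=1$, so $w_1$ is $0110$ or $0111$, and both are excluded.
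\end{itemize}
So $w_t=1101$ for all $t$, as required.

\emph{Column $C$.} On $B$ we now have $S=3+\hat C_j$. Thus $\hat C_j\le1$ for $j\equiv0,1$ and $\hat C_j\ge1$ for $j\equiv2$, so Lemma~\ref{lem:Column} applies to $C$. Suppose that $C$ has phase $\rho\not\equiv0$ at one of its ends. Far out at that end we have $S=3+\hat E_j$ on $C$. For $j\equiv0$ the cell $C_j$ is dead with image $1$, so $\hat E_j=0$. Then $E$ is dead in all these rows, and every cell of $C$ there has image $1$, a contradiction. So $C$ has phase $0$ everywhere.
\end{proof}

\subsection{Propagating northward}

The next lemma also applies in the rows where the stems begin or end.

\begin{lemma}
\label{lem:Climb}
Let $\Lambda'$ and $\Lambda$ be adjacent ladders of an anchor $\alpha$, and let $\Lambda$ have a rung in row $j$. Suppose that in rows $[j+1,j+4]$, the configuration $g(x)$ agrees with $\alpha^*$ on the middle column of $\Lambda$ and on the two columns where $\Lambda$ and $\Lambda'$ meet. If $x$ agrees with $\Lambda$ in row $j$ and with $\Lambda'$ in rows $[j,j+5]$, then it agrees with $\Lambda$ in rows $[j,j+3]$.
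\end{lemma}

\begin{proof}
Name the columns $B',C',A,B,C$ as in the previous proof, and renumber the rows so that $j=0$. Each of $A_1,\ldots,A_4$ has exactly one live neighbor in $C'$.

The cell $B_1$ has image $1$ and three live neighbors in row $0$. Therefore
\[ A_1=C_1=A_2=B_2=C_2=0 . \]
The dead cell $A_1$ has $3+B_1$ live neighbors, so its image determines $B_1$. By \eqref{eq:Ladder}, $B_1=1$ if and only if the rung has a stem in $\Lambda$. It remains to show that $A_3=B_3=C_3=1$.

If $B_1=0$, then $B_2$ has image $1$, and the claim follows. Let $B_1=1$. The dead cells $A_2$ and $B_2$ have image $0$, so $A_3+B_3\ne1$ and $A_3+B_3+C_3\ne2$. It is thus enough to rule out $A_3=B_3=0$. Assume that this holds.

Suppose first that the rung of $\Lambda$ in row $3$ has a stem. The dead cell $A_3$ has image $1$, so $A_4=B_4=1$. The dead cell $B_3$ has image $1$, so $C_3+C_4=1$. The cell $B_4$ has image $1$ and already two live neighbors, so $A_5+B_5\le1$. Hence the live cell $A_4$ has two or three live neighbors. But its image is $0$.

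Suppose then that this rung has no stem. At the cell $C'_2$, the value of $S$ in $\alpha$ is $3$ or $4$, and its value in $x$ is smaller by one. The two images agree only if the cell is live and the value in $\alpha$ is $4$. So $\Lambda'$ has a rung with a stem in row $2$. It follows that $\Lambda'$ has phase $0$, that $\Lambda$ has phase $1$, and that rows $2$ and $3$ form a band in the original numbering. Ladders of phase $1$ are tall, so the rung of $\Lambda$ in this band has a stem too, a contradiction.
\end{proof}

\subsection{Rigidity of the anchor}

We say that a ladder of $\alpha$ is \emph{correct on $[t,t']$} if $x$ agrees with it in rows $[3t,3t'+1]$.

\begin{lemma}
\label{lem:Anchor}
For each $q>r$ there is an $N$ such that the anchor with parameters $q,N$ has the following property. Suppose that $g(x)$ agrees with $\alpha^*$ on $[1,6q+3]\times[-12N,15N]$, except possibly at $(1,12N+2)$ and $(6q+3,12N+2)$. Then:
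\begin{enumerate}
\item[(a)] all ladders are correct on $[0,4N+2]$;
\item[(b)] if $x$ agrees with $\alpha$ in band $-4N$, then all ladders are correct on $[-4N,4N+2]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha_\infty$ consist of the same ladders as $\alpha$, but with stems on all rungs. Its first $2q-1$ ladders are part of a translate of $\kappa$, and there are $3q-3\ge r$ such columns on each side of $\Lambda_q$. If the image of a configuration agrees with $\alpha_\infty$, then the configuration itself agrees with $\alpha_\infty$ on the $q$th ladder by the choice of $r$, and on all ladders by Lemma~\ref{lem:Sideways}. By compactness, there is an $N_0$ such that agreement of the image in rows $[-N_0,N_0]$ already forces agreement in band $0$. Take $N\ge\max(N_0,r,4q+3)$.

Now let $x$ be as in the statement. The pattern $\alpha^*$ equals $\alpha_\infty$ in rows $[-3N+1,3N+2]$, and on the tall ladders it does so in rows $[-9N+1,9N+2]$. Therefore $x$ agrees with $\alpha$ in band $0$, and $\Lambda_q$ is correct on $[-2N,2N]$.

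Suppose that $x$ agrees with $\alpha$ in a band $t\ge-4N$, and that some ladder is correct on $[t,t']$, where $t'<5N$. By repeated use of Lemma~\ref{lem:Climb}, the ladders next to it are correct on $[t,t'-2]$. Continuing, all ladders are correct on $[t,t'-4q]$. We refer to this as \emph{spreading}. It does not use the image on the columns $1$ and $6q+3$.

(a) Spreading from $\Lambda_q$ shows that all ladders are correct on $[0,N+1]$. From band $N+1$ on, the short ladders are stripes of width six. By Lemma~\ref{lem:Stripes}, which uses only their four inner columns in the image, they are correct on $[0,5N-1]$. Spreading from them gives (a).

(b) By Lemma~\ref{lem:Stripes}, the short ladders are correct on $[-4N,-N-1]$. Spreading from them shows that $\Lambda_q$ is correct on $[-4N,-2N]$, and hence on $[-4N,2N]$. Spreading from $\Lambda_q$ shows that all ladders are correct on $[-4N,N]$. Together with (a), this gives (b).
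\end{proof}

\subsection{The charger}

Let $q,N$ be as in Lemma~\ref{lem:Anchor} and put $W=6q+4$. Repeat the anchor horizontally with period $W$. The remaining columns, those in $W\Z$, are called \emph{wires}. Each wire has a ladder of phase $0$ to its west and a ladder of phase $1$ to its east. A word is \emph{raised} if on each ladder column it equals the phase of that ladder. Its values on the wires are arbitrary.

Take a raised word in the bands $[-4N,4N]$, and the same word with all wires flipped in the bands $[4N+1,5N]$. Add the stems of all anchors to this part of a band configuration. The resulting image on rows $[-12N,15N]$ is called the \emph{charger}. It is dead at the cells $(i,12N+2)$ with $i\in W\Z+[-1,1]$. Elsewhere it is live on the wires and equals $\alpha^*$ on each anchor. In particular, it does not depend on the bits in the wires.

\begin{lemma}
\label{lem:Charger}
Suppose that $g(x)$ agrees with the charger.
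\begin{enumerate}
\item[(a)] The configuration $x$ carries a raised word in band $4N+1$.
\item[(b)] If $x$ carries a raised word $b$ in band $-4N$, then in rows $[-12N,12N+1]$ it equals the band configuration with constant word $b$, with the stems added.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:Anchor} takes care of the ladders. Let $u$ be the column of $x$ at a wire, say column $0$.

(a) Subtract $12N$ from the row numbers. For $1\le j\le4$ we have $S(-1,j)=2+\hat u_j$. These four cells have images $1,0,1,1$, and only the third is live. Thus $\hat u_1=1$, $\hat u_2\ne1$, $\hat u_3\ge1$ and $\hat u_4=1$. The last equation gives $u_3+u_4\le1$. If $u_3=u_4=0$, then $u_2=1$, so $u_1=0$, and $\hat u_2=1$, a contradiction. Hence $u_3+u_4=1$, as required.

(b) We must show that $u$ has phase $b_0$ in the given rows. Suppose that it first deviates from this phase in row $j+1$. Then $\hat u_j\in\{0,2\}$. The cell $(0,j)$ has image $1$ and $S=2+\hat u_j$, so $\hat u_j=2$ and $u_j=1$. Hence $j\equiv b_0\pmod3$, $u_{j+1}=1$ and $\hat u_{j+1}\ge2$.

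One of the two ladders next to the wire has phase $b_0$, and so has a rung in row $j$. Let $i=\pm1$ be its column next to the wire. If the rung has a stem, then $S(i,j)=5$. If it does not, then $S\ge4$ at the dead cell $(i,j+1)$. In either case the cell in question has image $0$, contrary to \eqref{eq:Ladder}.
\end{proof}

\section{Universality}
\label{sec:Universality}

\begin{theorem}
\label{thm:Main}
The Game of Life is strongly universal as a block map. Moreover, a strong simulation of $\phi:Y\to D^{\Z^2}$ can be computed from descriptions of $Y$ and $\phi$.
\end{theorem}

\begin{proof}
After a higher block recoding, which is a conjugacy, we may assume that $Y$ is the set of tilings by a set $T$ of Wang tiles, and that $\phi$ is given by a map $T\to D$. Let the colors be words of length $k\ge1$, and fix distinct binary codes of equal length for the symbols of $D$. Let $q$ be large, let $N$ and $W$ be as in the charger, and put $m=kW$. The columns $[0,m-1]$ contain $k$ wires and $k$ anchors.

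\emph{The macrotiles.} To $d\in D$ we associate the following sequence of steps. It starts and ends with words that vanish outside the wires. In a row of macrotiles, all of them perform their steps simultaneously, each translated by the appropriate multiple of $m$.
\begin{enumerate}
\item Write the code of $d$ in new registers at the positions $10,20,\ldots$, using a flip for each $1$ and an idle step for each $0$.
\item Choose a tile $\theta\in T$ such that $\theta_{\mathrm S}$ is the content of the wires and $\phi(\theta)$ is the symbol just written. Replace the list of registers by $\theta_{\mathrm W}$, followed by $\theta_{\mathrm N}$, followed by $\theta_{\mathrm E}$ in reverse order. This is a relation that does not depend on $d$, and we implement it by Lemma~\ref{lem:Programs} in the interval $[0,m-20]$.
\item Repeat $k$ times: compare the last register with the first register of the next macrotile to the east, move them apart, and erase both.
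\item Negate the remaining $k$ bits and move them to the wires.
\item In each anchor, flip the columns of the phase-$1$ ladders one at a time, from west to east. The word is now raised.
\item Perform $8N$ idle steps, flip all wires at once, and perform $N$ idle steps. The wires now hold $\theta_{\mathrm N}$.
\item In each anchor, flip the columns of the phase-$1$ ladders one at a time, from east to west.
\end{enumerate}
The number $H$ of steps does not depend on $d$. Put $n=3H$, and define $\tau(d)\in\{0,1\}^{m\times n}$ as follows. For $0\le t<H$, the cell $(i,3t+2)$ is dead if $i$ belongs modulo $m$ to step $t$. The anchors in stage~6 are filled in as in the charger. All other cells are live. Only stage~1 depends on $d$, and its gadgets do not reach the sides of the macrotile. Hence adjacent macrotiles agree about the gadgets that cross their common side. As the codes are distinct, $\tau$ is injective.

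\emph{Safety.} Consider any run of a row of macrotiles, complete or not, from any content of the wires. We claim that each step is spaced for the current word and forms a safe pair with it.

In stages 1--4, no word contains $111$, and the number of $1$s in any $m$ consecutive positions is bounded independently of $q$. The gadgets of one step are translates of each other by multiples of $m$. So the claim holds there if $q$ is large enough.

In stages 5--7, the word vanishes on $[6q-1,6q+2]+W\Z$, and these positions lie outside all extents. Thus the steps are spaced, and $-4=6q-W$ and $6q$ are spines. Consider an occurrence of $111$ centered at $i$. Translating by a multiple of $W$, we may assume $1\le i\le6q-4$. When column $c$ of this anchor is flipped in stage~5 or~7, the anchor has no $1$ to the east of $c$. Hence $i\le c-1$, and no element of the step lies strictly between $-4$ and $i$. In stage~6, no element of the step lies strictly between $i$ and $6q$. This proves the claim. Note that the argument for stages 5--7 applies to all contents of the wires.

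\emph{From tilings to preimages.} Fix $z\in D^{\Z^2}$. Its rows of macrotiles define a bi-infinite sequence of steps. By a \emph{global run} we mean a complete run of this sequence whose words vanish outside the wires at the start of each row of macrotiles. A global run chooses a tile for each macrotile in stage~2. Stage~3 checks that horizontally adjacent colors match, and the wires do the same for vertically adjacent ones. Conversely, each tiling in $\phi^{-1}(z)$ arises from exactly one global run, since each stage has exactly one complete run for each permitted outcome.

Given a global run, take its band configuration and add the stems of all chargers. By \eqref{eq:Gap} and \eqref{eq:Ladder}, the result is a preimage of $\tau(z)$. We have thus defined a map
\[ \chi:Y\to g^{-1}(\tau(D^{\Z^2})) \qquad\text{with}\qquad g\circ\chi=\tau\circ\phi . \]
The tile chosen in a macrotile can be read from the wires at the start of stage~1 and the registers at the end of stage~2. This defines a block map $h$ on the $m\times n$ blocks with $h\circ\chi=\mathrm{id}_Y$.

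\emph{There are no other preimages.} Let $g(x)=\tau(z)$. By Lemma~\ref{lem:Charger}(a), in each row of macrotiles $x$ carries a raised word in the band just after the flip of stage~6. Start from such a band and go north. By safety, Lemma~\ref{lem:Step} applies step after step. It shows that $x$ follows a run through the rest of stage~6, through stage~7, and through stages 1--5 of the next row of macrotiles. At this point $x$ carries a raised word in band $-4N$ of the next charger. Lemma~\ref{lem:Charger}(b) shows that $x$ has the intended form up to band $4N$ of that charger, and Lemma~\ref{lem:Step} takes us across the flip.

These pieces cover the plane, and consecutive pieces share a band. So they join into a global run, and $x$ is in the image of $\chi$. Hence $h$ is a conjugacy with inverse $\chi$, and $\tau\circ\phi\circ h=g$ on its domain.

Finally, the numbers $r$ and $N_0$ are defined by implications between finite patterns, so they can be found by exhaustive search. The rest of the construction is explicit.
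\end{proof}

\section{Corollaries}
\label{sec:Corollaries}

\subsection{Periodic configurations}

We call a configuration \emph{$m\times n$-periodic} if it is fixed by $m\Z\times n\Z$, and \emph{totally periodic} if this holds for some $m,n\ge1$.

\begin{theorem}
\label{thm:Fibers}
Up to conjugacy, the systems $(g^{-1}(y),m\Z\times n\Z)$, where $m,n\ge1$ and $y$ is $m\times n$-periodic, are exactly the two-dimensional SFTs. Given an SFT, suitable $m$, $n$ and $y$ can be computed.
\end{theorem}

\begin{proof}
Each such system is defined by local constraints on its blocks, so it is an SFT. Conversely, given an SFT $Y$, apply Theorem~\ref{thm:Main} to the constant map $Y\to\{0\}^{\Z^2}$ and take $y=\tau(0^{\Z^2})$.
\end{proof}

\begin{theorem}
\label{thm:Sizes}
For each $c\in\{0,1,2,\ldots\}\cup\{\aleph_0\}$, some totally periodic configuration has exactly $c$ preimages. The topological entropies of the nonempty systems in Theorem~\ref{thm:Fibers} are exactly the nonnegative reals that are infima of computable sequences of rationals.
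\end{theorem}

\begin{proof}
There are SFTs of each of these cardinalities. By a theorem of Hochman and Meyerovitch \cite{HoMe10}, the stated reals are exactly the entropies of nonempty two-dimensional SFTs.
\end{proof}

\begin{theorem}
\label{thm:Unique}
It is $\Sigma^0_1$-complete whether a given totally periodic configuration has exactly one preimage, and it is undecidable whether it has a preimage with no nonzero period. Both claims remain true if a totally periodic preimage is given as part of the input.
\end{theorem}

\begin{proof}
By Berger \cite{Be66}, emptiness of two-dimensional SFTs is $\Sigma^0_1$-complete, and there is a nonempty SFT $X_0$ in which no configuration has a nonzero period. Given an SFT $X$, let $Y$ be the disjoint union of $X\times X_0$ and one constant configuration over a new symbol. Take $m,n,y$ from Theorem~\ref{thm:Fibers}. The constant configuration gives an $m\times n$-periodic preimage of $y$, which can be found by search. If $X$ is empty, there is no other preimage. Otherwise there is a preimage with no nonzero period in $m\Z\times n\Z$, and hence with no nonzero period at all.

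It remains to see that uniqueness is $\Sigma^0_1$. A unique preimage of an $m\times n$-periodic $y$ is itself $m\times n$-periodic. By compactness, such a preimage is unique if and only if some finite part of $y$ forces its values on $[0,m-1]\times[0,n-1]$.
\end{proof}

\subsection{Finite patterns}

For a finite pattern, we must also control the preimage up to its outermost columns. We do this with a single $1$ that travels diagonally out of the rectangle. The \emph{sweep} $\zeta$ is the band configuration in which $b^t_i=1$ if and only if $i=t\ge1$. Its steps are a flip with set $\{0,1,2\}$, followed by exchanges with sets $\Delta(b^t,b^{t+1})=\{t-1,t+2\}$ for $t\ge1$.

\begin{lemma}
\label{lem:Sweep}
Let $w\ge1$. If $x$ is live on $[-3,1]\times\{0\}$ and $g(x)$ agrees with $g(\zeta)$ on $[-2,w-1]\times[1,3w+2]$, then $x$ agrees with $\zeta$ on $[-3,w]\times[0,3w+3]$.
\end{lemma}

\begin{proof}
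Lemma~\ref{lem:Stripes} gives the columns $[-3,0]$. Let $1\le i\le w$, suppose that the claim holds for the columns $i-2$ and $i-1$, and let $u$ be column $i$ of $x$. We determine $u$ from the images on column $i-1$. In the rows of a band, the two known columns contribute $2$ to $S$.

We first show that $u_{3i-3}\cdots u_{3i+1}=10001$. For $i=1$, this follows from $u_0=1$ and the conditions $\hat u_1=1$, $\hat u_2\ne1$ and $\hat u_3\ge1$. For $i\ge2$, the cell $(i-1,3i-1)$ has image $1$ and three live neighbors in the known columns, so $\hat u_{3i-1}=0$. The cells below and above it give $\hat u_{3i-2}\ge1$ and $\hat u_{3i}\ge1$, as needed.

To the north we have $\hat u_{3i+2}\ne1$, and $\hat u_j=1$ for all other $j>3i$ not divisible by $3$. So $u$ has phase $0$ from row $3i+2$ on.

To the south, let $j$ be a multiple of $3$ with $3\le j\le3i-3$ and $u_j=1$. The dead cell $(i-1,j-2)$ gives $\hat u_{j-2}=1$. At the dead cell $(i-1,j-1)$, either the known columns contribute $2$ and the image is $1$, or they contribute $1$ and the image is $0$. In both cases $\hat u_{j-1}\ne2$. Hence $u_{j-1}=u_{j-2}=0$ and $u_{j-3}=1$, and we conclude by induction.
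\end{proof}

\begin{theorem}
\label{thm:Counting}
Given a Boolean formula, one can compute in polynomial time a rectangular pattern whose number of preimages equals the number of satisfying assignments of the formula. Thus counting the preimages of a rectangular pattern is \#P-complete under parsimonious reductions.
\end{theorem}

\begin{proof}
Membership in \#P is clear. By Lemma~\ref{lem:Programs}, we can compute a program that starts from the zero word, produces an arbitrary satisfying assignment, and erases it. Its complete runs are in bijection with the satisfying assignments. Fix one anchor as in Lemma~\ref{lem:Anchor}. Take $L$ of polynomial size such that the anchor and the windows of the program lie in the columns $[-L+10,L-10]$.

We describe the intended preimages on the columns $[-L,L]$. They consist of four zones, listed from south to north. The bottom and top rows of each zone are entirely live, and consecutive zones share such a row.
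\begin{enumerate}
\item The rectangle of Lemma~\ref{lem:Sweep}, rotated by $180$ degrees, so that its columns $-3$ and $w$ fall on the columns $L$ and $-L$.
\item A band configuration that starts from the zero word, performs stage~5 of the proof of Theorem~\ref{thm:Main} for our single anchor, then $9N$ idle steps, and then stage~7. The stems of the anchor are added, with band $-4N$ placed just after stage~5.
\item The rectangle of Lemma~\ref{lem:Sweep}, translated so that its columns $1$ and $w$ fall on the columns $6q+3$ and $L$, and continued to the west by stripes.
\item The band configuration of a complete run of the program.
\end{enumerate}
We put an extra idle step at the beginning and at the end of zones 2 and 4. Let $P$ be the image prescribed by these steps, stems and sweeps. It is live on the shared rows, and it is defined whether or not a complete run exists. Distinct complete runs give distinct preimages of $P$.

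Let $x$ be any preimage of $P$. By Lemma~\ref{lem:Anchor}(a), $x$ contains the rungs of the short ladders in band $4N$ of the anchor. Lemma~\ref{lem:Stripes} extends these six columns of stripes north to the bottom row of zone~3. By Lemma~\ref{lem:Sweep}, this row is then live on $[6q-1,L]$. Lemma~\ref{lem:Stripes} extends the stripes on $[L-4,L]$ south to the top row of zone~1. By the rotated Lemma~\ref{lem:Sweep}, $x$ is as intended in all of zone~1.

Now we go north. In zones 2 and 4, once the bottom row is known to be live, Lemma~\ref{lem:Stripes} shows that the first band carries the zero word and that the four outermost columns on each side are stripes. We can then continue the zone by stripes to the east and west, and apply Lemma~\ref{lem:Step}. The steps are safe as in the proof of Theorem~\ref{thm:Main}, and the last idle step is handled by Lemma~\ref{lem:Stripes}. In this way Lemmas~\ref{lem:Step} and~\ref{lem:Anchor}(b) determine zone~2. Lemmas~\ref{lem:Stripes} and~\ref{lem:Sweep} then determine zone~3. Finally, Lemma~\ref{lem:Step} shows that zone~4 is given by a complete run of the program.
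\end{proof}

\section{Conclusion}

We have shown that the Game of Life has the strongest of the three universality properties of \cite{SaTo25}. This describes the preimage sets of periodic configurations completely, up to conjugacy. The size of our anchor comes from compactness, and we have not estimated it. In particular, we make no claim about the smallest periods of a configuration that has preimages but no periodic ones.

Theorem~\ref{thm:Koynnos} enters the proof only through Lemma~\ref{lem:Anchor}, where it supplies one correct ladder. A direct argument for it would remove the computer from all of our results.

\begin{question}
Does Theorem~\ref{thm:Koynnos} have a proof that can be checked by hand?
\end{question}

Our results concern a single step. The live background of our macrotiles dies in the next step, and we have not arranged for their preimages to have preimages of their own. The questions of \cite{SaTo25} about higher powers of $g$ are therefore not settled here. In view of Theorem~\ref{thm:Main}, the following version is a natural one.

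\begin{question}
Is $g^k$ strongly universal for every $k\ge1$?
\end{question}

\end{document}
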